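\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\HP{\mathbb{HP}}
\def\CP{\mathbb{CP}}
\def\Hom{\mathrm{Hom}}
\def\KO{\mathrm{KO}}
\def\KU{\mathrm{KU}}
\def\TMF{\mathrm{TMF}}
\def\ph{\mathrm{ph}}
\def\ch{\mathrm{ch}}
\def\pt{\mathrm{pt}}
\def\Ah{\widehat{A}}

\begin{document}

\title{Euler numbers of $Sp$-manifolds via four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin and Yamashita that $24/\gcd(24,k)$
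divides the Euler number of every closed $4k$-manifold $M$ with an
$Sp(k)$-structure. A generic section of the tangent bundle, twisted by the
quaternionic Hopf bundle, vanishes along a spin four-manifold in $M\times S^4$.
Its Pontryagin number is $2k\chi(M)$, and Rokhlin's theorem finishes the proof.
We also recover the companion result for $SU$-manifolds. No modular forms,
classical or topological, are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical theorem of Rokhlin \cite{Rokhlin} says that every closed smooth spin
four-manifold $N$ satisfies
\begin{align}\label{eq_intro_Rokhlin}
  48 \;\Big|\; \int_N p_1(N).
\end{align}
If the structure group of $N$ reduces to $Sp(1)$, this Pontryagin number is
$-2\chi(N)$, so the Euler number $\chi(N)$ is a multiple of $24$. The subject of
this paper is the following extension to all dimensions $4k$. It is the theorem
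stated in the Introduction of Lin--Yamashita \cite{LY}.

\begin{thm}[{Lin--Yamashita}]\label{thm_Sp}
Let $k\ge 1$, and let $M$ be a closed smooth $4k$-manifold whose tangent bundle
has an $Sp(k)$-structure. Then $24\mid k\chi(M)$. Equivalently,
\begin{align}
  \frac{24}{\gcd(24,k)} \;\Big|\; \chi(M).
\end{align}
\end{thm}

For hyperk\"ahler manifolds this was proved earlier by Salamon
\cite{Salamon95,Salamon96}, using Riemann--Roch and Hodge theory. Without
integrability, the elliptic genus gives the weaker conclusion $12\mid k\chi(M)$
\cite[Proposition 2.4]{Gritsenko}. Lin and Yamashita obtain the full statement by
refining the elliptic genus to a map of spectra with values in genuinely
$Sp(1)$-equivariant Topological Modular Forms.

We deduce Theorem \ref{thm_Sp} directly from \eqref{eq_intro_Rokhlin}. Let $L$ be
the quaternionic Hopf bundle over $S^4$, and let $N\subset M\times S^4$ be the
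zero locus of a generic section of $E=\Hom_\bH(L,TM)$. Then $N$ has dimension
four, and the following holds.
\begin{itemize}
\item In the $M$-direction, $E$ is $TM$. So the characteristic classes of $M$
cancel in those of $N$, and the projection $N\to S^4$ has degree $\chi(M)$.
\item In the $S^4$-direction, $E$ is $k$ copies of $L$. So $N$ is spin, and
$p_1(N)$ is pulled back from $2k$ times a generator of $H^4(S^4;\Z)$.
\end{itemize}
Hence $\int_N p_1(N)=2k\chi(M)$, and this number is divisible by $48$.

Section \ref{sec_prelim} recalls the standard facts we use, and Section
\ref{sec_Sp} writes out the argument above and compares it with the earlier
proofs. In \cite[Section 7.2]{LY}, Theorem \ref{thm_Sp} is paired with a statement
on $SU(k)$-manifolds. We prove that statement in Section \ref{sec_SU} by replacing
$S^4$ with $\CP^2$. For $SU(k)$ with $k\equiv 2\pmod 8$, one factor of $2$ needs a
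separate argument, which is given in Appendix \ref{app}. A reader interested only
in Theorem \ref{thm_Sp} needs just Facts \ref{fact_zero} and \ref{fact_Rokhlin}
and Section \ref{subsec_Sp_proof}.

Our subject is the divisibility theorem. The topological elliptic genera
themselves, and the level-rank dualities of \cite{LY}, are neither used nor
reconstructed here.

\subsection{Notations and conventions}
\begin{enumerate}
\item Manifolds are smooth. They may be disconnected or empty.
\item An $Sp(k)$-structure on a $4k$-manifold $M$ is a reduction of the structure
group of $TM$ itself to $Sp(k)$, and likewise for an $SU(k)$-structure on a
$2k$-manifold. These are the \emph{strict tangential} structures of \cite{LY}. No
integrability is assumed. In the first case $TM$ is a bundle of right
$\bH$-modules, and in the second it is a complex bundle with $c_1=0$. In both
cases $M$ is oriented.
\item We write $\chi$ for the Euler number, $\sigma$ for the signature and $e$ for
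the Euler class. Pontryagin classes are taken in rational cohomology.
\item Pullbacks along the projections of a product are omitted from the notation.
\end{enumerate}

\section{Preliminaries}\label{sec_prelim}

\begin{fact}[{Zero loci; see \cite[\S 12]{BottTu}}]\label{fact_zero}
Let $E$ be an oriented real vector bundle of rank $r$ over a closed oriented
manifold $X$. Then $E$ has a section transverse to the zero section. Its zero
locus $N$ is a closed oriented submanifold of codimension $r$, and
\begin{align}
  TN\oplus E|_N &\simeq TX|_N, \label{eq_normal}\\
  \int_N a|_N &= \int_X a\, e(E) \qquad \text{for } a\in H^{\dim X-r}(X;\Q).
  \label{eq_dual}
\end{align}
\end{fact}

\begin{fact}[{Rokhlin \cite{Rokhlin}; see also \cite{FK}}]\label{fact_Rokhlin}
A closed oriented four-manifold $N$ satisfies $\int_N p_1(N)=3\sigma(N)$. If
$w_2(N)=0$, this number is divisible by $48$.
\end{fact}

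The next fact is needed only for $SU$-manifolds. An element $v$ of an integral
lattice $\Lambda$ is called \emph{characteristic} if $(v,a)\equiv(a,a)\pmod 2$ for
all $a\in\Lambda$.

\begin{fact}[{van der Blij's lemma; see \cite[II.5.2]{MH}}]\label{fact_Blij}
If $v$ is a characteristic element of a unimodular symmetric lattice $\Lambda$,
then $(v,v)$ is congruent modulo $8$ to the signature of $\Lambda$.
\end{fact}

\section{The divisibility for $Sp$-manifolds}\label{sec_Sp}

\subsection{The construction and the proof of Theorem \ref{thm_Sp}}
\label{subsec_Sp_proof}

Let $M$ be as in Theorem \ref{thm_Sp}, and let $L$ be the tautological
quaternionic line bundle over $\HP^1=S^4$. The class $u:=c_2(L)$ generates
$H^4(S^4;\Z)$, and we orient $S^4$ so that $\int_{S^4}u=1$. As a real bundle, $L$
has $p_1(L)=c_1(L)^2-2c_2(L)=-2u$.

\begin{defn}[{The four-manifold $N$}]\label{def_N}
Consider the real vector bundle of rank $4k$,
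\begin{align}
  E:=\Hom_\bH(L,TM)\longrightarrow M\times S^4 .
\end{align}
We define $N$ to be the zero locus of a section of $E$ transverse to the zero
section.
\end{defn}

Evaluation at a nonzero vector of a line $\ell\in\HP^1$ identifies
$E|_{M\times\{\ell\}}$ with $TM$. Since $\ell\setminus\{0\}$ is connected, this
orients $E$. By Fact \ref{fact_zero}, $N$ is a closed oriented four-manifold.

\begin{prop}\label{prop_Sp}
We have $w_2(N)=0$ and $\int_N p_1(N)=2k\chi(M)$.
\end{prop}

\begin{proof}
For $x\in M$ and $\ell\in S^4$ there are isomorphisms of real vector bundles
\begin{align}\label{eq_slices}
  E|_{M\times\{\ell\}}\simeq TM,\qquad
  E|_{\{x\}\times S^4}\simeq \Hom_\bH(L,\bH)^{\oplus k}\simeq L^{\oplus k},
\end{align}
the last of which is given by the Hermitian metric on $L$. By the K\"unneth
formula, a cohomology class of degree at most $4$ on $M\times S^4$ is determined
by its restrictions to these slices. Therefore
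\begin{align}
  w_2(E)=w_2(M),\qquad p_1(E)=p_1(M)-2ku .
\end{align}
By \eqref{eq_normal} we have $TN\oplus E|_N\simeq (TM\oplus TS^4)|_N$. All these
bundles are oriented and $TS^4$ is stably trivial, so the Whitney sum formula
gives
\begin{align}
  w_2(N)=0,\qquad p_1(N)=2k\,u|_N .
\end{align}
Finally, $u$ is Poincar\'e dual to $M\times\{\ell\}$. So \eqref{eq_dual} and
\eqref{eq_slices} give
\[
  \int_N u|_N=\int_{M\times S^4}u\,e(E)=\int_M e(TM)=\chi(M). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Sp}]
By Proposition \ref{prop_Sp} and Fact \ref{fact_Rokhlin}, we have
$48\mid 2k\chi(M)$.
\end{proof}

\begin{rem}[Stable structures]
Let $M$ be any closed spin $4k$-manifold, and let $V\to M$ be a quaternionic
bundle of rank $k$ with $p_1(V)=p_1(M)$. Since $w_2(V)=0=w_2(M)$, the proof
applies unchanged to $E=\Hom_\bH(L,V)$, and shows that $24\mid k\int_M e(V)$. This
covers the \emph{stable} tangential $Sp(k)$-structures of \cite{LY}, for which $V$
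is stably isomorphic to $TM$.
\end{rem}

\subsection{Comparison with earlier proofs}\label{subsec_comparison}

\begin{rem}[{The relation with Lin--Yamashita \cite{LY}}]
The twisting in Definition \ref{def_N} is taken from their work. The bundle $E$
comes from the representation of $Sp(1)\times Sp(k)$ called $V_\phi$ in
\cite[Section 4]{LY}, with $BSp(1)$ cut down to its four-skeleton. The factor $k$
also has the same origin in both proofs. The Thom space of $L^{\oplus k}$ is
$\HP^{k+1}/\HP^{k-1}$, and its attaching map $k\nu\in\pi_3S$ is the element used
in \cite[Appendix B.3]{LY}.

To connect this element with $\chi(M)$, they use genuinely equivariant $\TMF$, its
dualizability, an equivariant sigma orientation, and the cell structure of twisted
$Sp(1)$-equivariant $\TMF$. Proposition \ref{prop_Sp} replaces all of these steps.
It does not require a stronger input at the end. Their last step is that $\nu$ has
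order $24$ in $\pi_3\TMF$, hence in $\pi_3S$, and this already implies Rokhlin's
theorem \cite{KM}. For $k=1$ the link between Euler numbers and $\nu$ is folklore:
a $K3$ surface with $24$ discs removed is a framed nullbordism of $24\nu$.
\end{rem}

\begin{rem}[{The relation with Salamon \cite{Salamon95,Salamon96}}]
On a compact hyperk\"ahler $4k$-manifold, Salamon proves the identity
\begin{align}
  k\chi(M)=6\sum_{j=0}^{2k-1}(-1)^j(2k-j)^2\,b_j(M).
\end{align}
He derives it from the Riemann--Roch theorem for the bundles $\wedge^pT^*M$, a
second-order expansion of the $\chi_y$-genus, and the symmetries of the Hodge
numbers. He then applies the theorem that the odd Betti numbers are divisible by
$4$ \cite{Wakakuwa}. Section \ref{subsec_Sp_proof} needs none of these
ingredients, and applies no index theorem to $M$. So it is a simplification in the
hyperk\"ahler case as well.
\end{rem}

\begin{rem}[Other precedents]
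Obtaining congruences from the genera of submanifolds goes back to Hirzebruch's
virtual genera \cite{Hirzebruch}. The complex twisting used in the next section
underlies the Jacobi orientation of Ando--French--Ganter \cite{AFG}.
Bauer--Yamashita \cite[Section 3.4]{BY} use its Euler class over
$BSU(m)\times\CP^m$ to define a map of Thom spectra, which is the
Pontryagin--Thom counterpart of taking a zero locus. The point of the present
paper is that a zero locus of dimension four already sees all of Theorem
\ref{thm_Sp}.
\end{rem}

\section{The divisibility for $SU$-manifolds}\label{sec_SU}

In this section $M$ is a closed $2k$-manifold with an $SU(k)$-structure, where
$k\ge1$. Let $x_1,\dots,x_k$ be the Chern roots of $TM$, and put
$h:=c_1(\mathcal{O}(1))\in H^2(\CP^2;\Z)$.

\begin{prop}\label{prop_SU}
Let $N\subset M\times\CP^2$ be the zero locus of a transverse section of
$E:=TM\otimes_\C\mathcal{O}(1)$. Then $N$ is a closed oriented four-manifold with
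\begin{align}
  w_2(N)\equiv(3-k)\,h|_N \pmod 2,\qquad p_1(N)=(3-k)\,h^2|_N,\qquad
  \int_N h^2|_N=\chi(M).
\end{align}
\end{prop}

\begin{proof}
Since $c_1(M)=0$, we have $c_1(E)=kh$ and
$p_1(E)=\sum_i(x_i+h)^2=p_1(M)+kh^2$. We also have $c_1(\CP^2)=3h$ and
$p_1(\CP^2)=3h^2$. So the first two formulas follow from \eqref{eq_normal}. The
third follows from \eqref{eq_dual}, because $h^2$ is Poincar\'e dual to
$M\times\{\pt\}$, where $E$ restricts to $TM$.
\end{proof}

\begin{thm}[{\cite[Section 7.2]{LY}; for even $k$,
\cite[Proposition 2.4]{Gritsenko}}]\label{thm_SU}
The Euler number of $M$ has the following properties.
\begin{enumerate}
\item If $k=1$, then $\chi(M)=0$.
\item If $k$ is odd, then $2\mid\chi(M)$ and $48\mid(k-3)\chi(M)$.
\item If $k$ is even, then $24\mid k\chi(M)$.
\item If $k\equiv2\pmod 8$, then $8\mid\chi(M)$.
\end{enumerate}
\end{thm}

In \cite{LY} the result is stated one prime at a time, and that form is read off
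from (2)--(4). Namely, $3\mid\chi(M)$ whenever $3\nmid k$, and $\chi(M)$ is
divisible by the following power of $2$.
\[
\begin{array}{c|cccccccc}
 k \bmod 8 & 0&1&2&3&4&5&6&7\\ \hline
 \text{divisor of }\chi(M) & 1&8&8&2&2&8&4&4
\end{array}
\]
In particular, $24\mid\chi(M)$ for $k=2$.

\begin{proof}[Proof of Theorem \ref{thm_SU}]
(1) holds because $SU(1)$ is the trivial group, so that $TM$ is trivial.

For (2) and (3), take $N$ as in Proposition \ref{prop_SU}. Then
\begin{align}\label{eq_sign_N}
  3\sigma(N)=\int_Np_1(N)=(3-k)\chi(M).
\end{align}
Recall Wu's formula: $a^2\equiv w_2(N)\,a \pmod 2$ for all $a\in H^2(N;\Z)$.

If $k$ is odd, then $w_2(N)=0$. Wu's formula shows that
$\chi(M)=\int_Nh^2|_N$ is even, and Fact \ref{fact_Rokhlin} shows that
\eqref{eq_sign_N} is divisible by $48$. This proves (2).

If $k$ is even, then $h|_N$ reduces to $w_2(N)$, so it is characteristic for the
intersection form of $N$. Fact \ref{fact_Blij} gives
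$\chi(M)\equiv\sigma(N)\pmod 8$. By \eqref{eq_sign_N}, the number
$k\chi(M)=3(\chi(M)-\sigma(N))$ is then divisible by $24$. This proves (3).

(4) is proved in Appendix \ref{app}.
\end{proof}

\appendix

\section{The last factor of $2$ for $SU(k)$ with $k\equiv2\pmod 8$}\label{app}

Here we prove Theorem \ref{thm_SU} (4). This appendix plays no role in Theorem
\ref{thm_Sp}. Let $M$ be a closed $2k$-manifold with an $SU(k)$-structure, where
$k\equiv2\pmod4$. Thus $M$ is spin, of dimension $4$ modulo $8$. Put
\begin{align}
  \Ah:=\prod_{i=1}^k\frac{x_i}{2\sinh(x_i/2)},\qquad
  s:=\int_M\prod_{i=1}^k x_i\coth(x_i/2).
\end{align}
By Hirzebruch's theorem $s$ is the signature of $M$, although we do not need this.
We compute $s$ modulo $16$ in two ways. Both use the following form of Poincar\'e
duality in real $K$-theory, in which $\ph(\xi):=\ch(\xi\otimes\C)$.

\begin{fact}\label{fact_KO}
The image $\Lambda$ of $\ph\colon\KO^0(M)\to H^{4*}(M;\Q)$ is a lattice of full
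rank, on which the form
\begin{align}\label{eq_form}
  (a,b):=\frac12\int_M\Ah\,ab
\end{align}
is integral and unimodular.
\end{fact}

Indeed, the spin structure gives $\KO^0(M)\simeq\KO_{2k}(M)\simeq\KO_4(M)$
\cite{ABS}. By Anderson's universal coefficient theorem \cite{Yosimura,HS}, the
Kronecker pairing $\KO^0(M)\otimes\KO_4(M)\to\KO_4(\pt)=\Z$ is perfect modulo
torsion. The Riemann--Roch theorem \cite{AH} identifies this pairing with
\eqref{eq_form}. The factor $\frac12$ appears because $\KO_4(\pt)\to\KU_4(\pt)$ is
multiplication by $2$.

\subsection{The divisibility of $s$}

The first computation gives a case of Ochanine's theorem \cite{Ochanine}. We
include a proof for completeness and claim no novelty for it.\footnote{We recall
that a $K$-theoretic proof of Ochanine's theorem is attributed to J.~Lannes, but
we cannot give a reference.}

\begin{prop}\label{prop_16}
We have $s\in16\Z$.
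\end{prop}

\begin{proof}
Let $\psi$ be the ring automorphism of $H^{2*}(M;\Q)$ that multiplies $H^{2j}$ by
$2^j$, so that $\int_M\psi b=2^k\int_Mb$. It corresponds under $\ph$ to the Adams
operation $\psi^2\xi=\xi^2-2\lambda^2\xi$. Hence
\begin{align}\label{eq_Adams}
  \psi a-a^2\in2\Lambda\qquad\text{for all }a\in\Lambda .
\end{align}
Put $v:=\prod_i2\cosh(x_i/4)\in H^{4*}(M;\Q)$. The formula
$\sinh x=2\sinh(x/2)\cosh(x/2)$ gives
\begin{align}
  \psi(\Ah\,v)=2^k\Ah,\qquad \psi(\Ah\,v^2)=2^k\prod_ix_i\coth(x_i/2).
\end{align}
It follows that
\begin{align}\label{eq_v}
  (v,a)=(1,\psi a)\quad\text{for all }a\in\Lambda,\qquad (v,v)=s/2 .
\end{align}
By \eqref{eq_Adams} and \eqref{eq_v}, $(v,a)$ is an integer congruent to
$(1,a^2)=(a,a)$ modulo $2$. Since $\Lambda$ is unimodular, $v$ lies in $\Lambda$
and is characteristic.

The signature of $\Lambda$ is zero. Indeed, since $4\nmid k$, the classes of
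degree greater than $k$ span an isotropic subspace of half the dimension of
$H^{4*}(M;\Q)$. So Fact \ref{fact_Blij} gives $s/2\in8\Z$.
\end{proof}

\subsection{The relation with the Euler number}

The second computation is the classical expansion of the $\chi_y$-genus at $y=-1$;
compare \cite{LW} and \cite[Section 2]{Salamon95}.

\begin{prop}\label{prop_s_chi}
We have $s-\frac{k-6}{6}\chi(M)\in16\Z$.
\end{prop}

\begin{proof}
Consider the function
\begin{align}\label{eq_Phi}
  \Phi(t):=\int_M\Ah\,\prod_i2\sinh\frac{x_i+t}{2}
  =\int_M\prod_i\Big(x_i\cosh\frac t2+x_i\coth\frac{x_i}2\,\sinh\frac t2\Big).
\end{align}
Since $c_1(M)=0$, the first expression equals
$\sum_p(-1)^pe^{(k/2-p)t}\int_M\Ah\,\ch(\wedge^pT^*M)$, with exterior powers taken
over $\C$. These integrals are integers by Fact \ref{fact_KO}, because
$\int_M\Ah\,\ch(W)=(1,\ph(W_{\mathbb R}))$ for every complex bundle $W$.

In the second expression, $x_i\coth(x_i/2)$ is even in $x_i$, and $k$ is even. So
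a term of degree $k$ in the $x_i$ contains an even number of factors
$\sinh(t/2)$, and $\Phi$ is even in $t$. Therefore $\Phi$ is a polynomial with
integer coefficients in
\[
  w:=e^t-2+e^{-t}=t^2+O(t^4).
\]

The $i$-th factor on the right of \eqref{eq_Phi} is
\[
  x_i+t\Big(1+\frac{x_i^2}{12}+O(x_i^4)\Big)+\frac{t^2x_i}{8}+O(t^3).
\]
So $\Phi(0)=\int_Mc_k=\chi(M)$, and the coefficient of $t^2$ is the integral of
\[
  \frac k8c_k+\frac1{12}\sum_{i\ne j}x_i^2\prod_{l\ne i,j}x_l
  =\frac k8c_k+\frac{c_1c_{k-1}-kc_k}{12}=\frac k{24}c_k .
\]
Thus
\begin{align}
  \Phi=\chi(M)+\frac{k\chi(M)}{24}\,w+w^2R(w)\qquad\text{with }R\in\Z[w].
\end{align}
At $t=\pi\sqrt{-1}$ we have $w=-4$, and \eqref{eq_Phi} gives
$\Phi=(\sqrt{-1})^ks=-s$. Hence $-s=\chi(M)-k\chi(M)/6+16R(-4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_SU} (4)]
Propositions \ref{prop_16} and \ref{prop_s_chi} give $96\mid(k-6)\chi(M)$. If
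$k\equiv2\pmod8$, then $k-6$ is $4$ times an odd number, so $8\mid\chi(M)$.
\end{proof}

\end{document}
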